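\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Sentences over Random Groups at Density One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At every density $d<\frac12$, the first order theory of a random group converges to the theory of free groups. We prove that this zero-one law ends while the groups are still hyperbolic. Write the number of relators of length $\ell$ on $k$ generators as $(2k-1)^{\ell/2}\ell^{-\alpha(\ell)}$. We prove that solutions of equations lift from the random group to the free group $F_k$, and that the two groups satisfy the same Boolean combinations of universal sentences, if and only if $\alpha(\ell)\to\infty$. If $\alpha$ is bounded and exceeds an absolute constant, then the random group is torsion-free hyperbolic, but one fixed formula interprets every finite graph in it with overwhelming probability. We conclude that in this range the probability of a sentence need not converge, and that the almost sure theory is undecidable.
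\end{abstract}

\tableofcontents

\section{Introduction}

Tarski's problem asks whether first order logic can tell two non-abelian free groups apart. By the work of Sela \cite{S6}, and of Kharlampovich and Myasnikov \cite{KM}, it cannot. J.~Knight asked whether a single sentence can tell a free group from a random group.

In Gromov's density model \cite{Gr}, one draws about $(2k-1)^{d\ell}$ relators of length $\ell$ on $k$ generators. For $d<\frac1{16}$, Kharlampovich and Sklinos showed that universal sentences \cite{KS1} and $\forall\exists$-sentences \cite{KS2} do not distinguish the random group from $F_k$. For every $d<\frac12$, Massalha \cite{M1} proved the \emph{lifting property}: with overwhelming probability, each solution of a given system of equations in the random group is the image of a solution in $F_k$. He then treated the sentences of minimal rank \cite{M2}. Kharlampovich, Miasnikov and Sklinos \cite{KMS} extended the conclusion to all sentences, for every $d<\frac12$. For one-quantifier formulas over few-relator quotients of hyperbolic groups, see \cite{CFH}.

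These results suggest that the zero-one law accompanies hyperbolicity. However, the hyperbolic phase continues into density $\frac12$. Duchin, Jankiewicz, Kilmer, Leli\`evre, Mackay and S\'anchez \cite{DJ} proved hyperbolicity, for freely reduced relators, as long as $\frac12-d\geq10^5(\log\ell/\ell)^{1/3}$. In this paper we allow an arbitrary number of relators, and we find a logical phase transition inside the hyperbolic phase.

Fix $k\geq2$ and put $q=2k-1$. Let $\Gamma$ be the quotient of $F_k$ by $N=N(\ell)\geq1$ independent uniform cyclically reduced words of length $\ell$. Define $\alpha=\alpha(\ell)$ by
\[
N=q^{\ell/2}\,\ell^{-\alpha}.
\]
A fixed density $d<\frac12$ corresponds to $\alpha$ of order $\ell/\log\ell$. \emph{With overwhelming probability} (w.o.p.) means with probability tending to $1$ as $\ell\to\infty$.

\begin{thm*}[Main Theorem]
The following conditions are equivalent.
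\begin{enumerate}
\item $\alpha(\ell)\to\infty$.
\item For every finite system of equations with constants in $F_k$, w.o.p.\ all its solutions in $\Gamma$ lift to solutions in $F_k$.
\item Every Boolean combination of universal sentences that is true over $F_k$ is w.o.p.\ true over $\Gamma$.
\end{enumerate}
Assume that $\alpha\geq10^6$. Then $\Gamma$ is w.o.p.\ a non-elementary torsion-free hyperbolic group. If the three conditions fail, there is a sentence without constants whose probability over $\Gamma$ has lower limit $0$ and upper limit $1$.
\end{thm*}

For bounded $\alpha$, the theory contains arithmetic. This resembles the behaviour that Shelah and Spencer \cite{SS} found in sparse random graphs at rational exponents. Here it occurs at every large exponent.

\begin{thm*}[Arithmetic Theorem]
Assume that $\alpha$ is bounded and $\alpha\geq10^6$. Let $a$ be a generator of $F_k$, and let $n=\lfloor(\log_q\log_q\ell)^{1/3}\rfloor$.
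\begin{enumerate}
\item There is a formula $\varphi(x,p)$ without constants so that w.o.p.\ all the sets $\varphi(\Gamma,p_0)$ are finite, and every subset of $\{1,a,\dots,a^n\}$ is one of them.
\item No recursive set of sentences without constants contains all those that are w.o.p.\ true over $\Gamma$, and none of those that are w.o.p.\ false.
\item There is a sentence with the single constant $a$ whose probability has lower limit $0$ and upper limit $1$, both along the even values of $\ell$ and along the odd ones.
\end{enumerate}
\end{thm*}

Part 1 implies that ultraproducts of such groups have the independence property and the strict order property, although each of the groups is stable \cite{S8}.

Two questions remain open. We do not prove convergence for sentences with alternating quantifiers when $\alpha\to\infty$ at density $\frac12$, though we expect it in view of \cite{KS2,M2,KMS}. We also make no attempt to optimize the constant $10^6$.

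The paper is organized as follows.

In Section~\ref{sec:words} we bound the extent to which random relators can be copied from one another. In Section~\ref{sec:diagrams} we apply this bound to diagrams on surfaces, and deduce hyperbolicity.

Sections~\ref{sec:canonical} and~\ref{sec:lifting} are devoted to the lifting property. The proofs in \cite{M1,CFH} pass through a shortening argument. We use instead a version of the canonical representatives of Rips and Sela \cite{RS}, which shows that any solution depends on only polynomially many relators. We then show that a lift of least area uses $O(1/\alpha)$ relators per equation.

In Section~\ref{sec:commutators} we find the obstruction for bounded $\alpha$. A relator may happen to be a product of $g$ commutators and a conjugate of a short word. In Section~\ref{sec:definable} we show that these accidents are independent enough to define arbitrary small sets. In Section~\ref{sec:truth} we conclude both theorems.

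\section{Repeated Subwords in Random Relators}\label{sec:words}

Along the paper, $\log$ means $\log_q$, the letters $a,b$ are two of the generators, and $\ell$ is large. The positive constants $c,C$ may depend on $k$ and on the data fixed in a statement, but not on $\ell$. Every statement may be read along an infinite set of values of $\ell$.

Let $B_\ell$ be the set of cyclically reduced words of length $\ell$, so that $q^\ell\leq|B_\ell|\leq2q^\ell$. Let $R\subset B_\ell$ be the set of the relators that were drawn. For distinct words $r_1,\dots,r_s$,
\begin{equation}\label{eq:prob}
\Pr(r_1,\dots,r_s\in R)\leq\left(q^{-\ell/2}\ell^{-\alpha}\right)^s.
\end{equation}

We regard the relators as linear words. Given a list $r_1,\dots,r_s$, we order its $s\ell$ \emph{positions} first by the index of the word, and then from left to right. In a reduced word, an occurrence of $w$ never overlaps an occurrence of $w^{-1}$. Hence, if two distinct intervals of positions carry equal or mutually inverse words, one of them is \emph{later}: each of its positions comes after the corresponding position of the other.

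\begin{defn}
A \emph{phrase} is an interval of positions that either carries a power of one letter, or is the later of two intervals as above. In the second case, the earlier interval is called its \emph{source}.
\end{defn}

The next lemma is a form of Ollivier's method of ordering the relators by multiplicity \cite{O1}.

\begin{lem}\label{lem:copy}
Fix $A\geq1$. The following holds w.o.p. Take $F$ copies of relators from $R$, at most $\ell^A$ of them distinct, and list the distinct ones by non-increasing multiplicity. In each copy, choose some phrases with respect to this list. Let $z$ be the total number of chosen phrases, and let $f$ be the total number of positions left uncovered in all the copies. Then
\[
f+(2A+5)\,z\log\ell\ \geq\ F\left(\tfrac\ell2+(\alpha-2)\log\ell\right).
\]
\end{lem}

\begin{proof}
Assume first that all the multiplicities are $1$, so that $F=s\leq\ell^A$. A phrase, together with its source or its letter, can be specified in at most $s\ell^2(2s\ell+2k)\leq\ell^{2A+4}$ ways. Given the phrases, we write the list letter by letter. A covered position is determined, so there are at most $2^sq^f$ lists. By \eqref{eq:prob}, the probability of a violation is at most
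\[
\sum_{s\geq1}\sum_{z\geq0}\ell^{(2A+4)z}\,2^s\,\ell^{-2s}\,\ell^{-(2A+5)z}=o(1).
\]
In general, number the copies of each relator. For every $t$, the relators that have a $t$-th copy form an initial segment of the list, and this segment contains the sources of their phrases. Apply the first case to the $t$-th copies, and sum over $t$.
\end{proof}

\section{Diagrams on Surfaces}\label{sec:diagrams}

A \emph{diagram} is a closed connected oriented surface, obtained from labelled polygons by pairing sides with mutually inverse labels. All the polygons but at most one are \emph{cells}, labelled by elements of $R^{\pm1}$. The remaining \emph{outer} polygon is labelled $u^{-1}$, and $u$ is called the \emph{boundary word}. If there is no outer polygon, $u$ is empty. A diagram is \emph{reduced} if no two paired sides occupy the same position of the same relator.

We use van Kampen's lemma in the following standard form \cite{Cu,Ols}. A non-trivial cyclically reduced word $u$ is a product in $F_k$ of $g$ commutators and at most $F$ conjugates of elements of $R^{\pm1}$, if and only if it is the boundary word of a diagram of genus at most $g$ with at most $F$ cells. Such a diagram with the fewest cells is reduced.

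Suppose that $u$ is cyclically reduced, so that no vertex has degree one. We mark the initial vertex of every cell. If $u=a^ib^j$, we also mark the ends of its syllables. An \emph{arc} is a maximal path whose interior vertices are unmarked and of degree two. By Euler's formula, a diagram of genus at most $g$ with $F$ cells has
\begin{equation}\label{eq:arcs}
\text{at most }4F+6g\text{ arcs}.
\end{equation}

\begin{lem}\label{lem:surface}
Fix $g\geq0$. W.o.p., every reduced diagram of genus at most $g$, with $F$ cells and with a cyclically reduced boundary word $u$, satisfies
\[
(\alpha-55)F\leq78g+\frac{|u|}{2\log\ell}.
\]
If $u=a^ib^j$ with $i,j\geq0$, it even satisfies $(\alpha-55)F\leq78g-\frac{|u|}{2\log\ell}$.
\end{lem}

\begin{proof}
A graph of fixed genus with $m$ vertices can be split into components of at most $2m/3$ vertices by removing $O(\sqrt m)$ vertices \cite{GHT}. Applying this repeatedly to the adjacency graph of the cells, we remove $O(F/\ell^2)$ cells and leave components of at most $\ell^4$ cells. We call these components, and the individual removed cells, \emph{parts}. At most $F$ sides of cells face a different part.

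In each part, order the relators by multiplicity. For every arc with both sides in that part, choose its later side as a phrase. This is possible since the diagram is reduced. Altogether, at most $(F\ell+F+|u|)/2$ positions are uncovered. We apply Lemma~\ref{lem:copy} with $A=4$ to every part, and sum. By \eqref{eq:arcs},
\[
\tfrac12(F+|u|)+13(4F+6g)\log\ell\geq(\alpha-2)F\log\ell,
\]
which gives the first inequality.

If $u=a^ib^j$ with $i,j\geq0$, every outer side faces a cell. The arcs along the outer polygon carry powers of a letter, so we choose them as phrases too. This replaces $|u|$ by $-|u|$.
\end{proof}

\begin{thm}\label{thm:hyp}
Assume that $\alpha\geq10^6$. W.o.p., every word $u$ that is trivial in $\Gamma$ is a product of at most $|u|/\log\ell$ conjugates of elements of $R^{\pm1}$, and $\Gamma$ is a non-elementary torsion-free hyperbolic group whose Cayley graph has $\ell^4$-thin triangles.
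\end{thm}

\begin{proof}
Lemma~\ref{lem:surface} with $g=0$ gives the isoperimetric inequality. An inequality $|u|\geq\epsilon\ell\cdot\mathrm{Area}(u)$ implies hyperbolicity with a constant $O(\ell/\epsilon^2)$ \cite{O2}, and we may take $\epsilon=1/\ell$. The lemma also excludes reduced spherical diagrams with no outer polygon. Hence the presentation complex is aspherical \cite{Ge}, and $\Gamma$ is torsion-free. Finally, $[a,b]\neq1$ by the isoperimetric inequality.
\end{proof}

\begin{lem}\label{lem:power}
Let $W$ be a non-trivial cyclically reduced word. In a diagram of genus at most $g$ with $F$ cells and boundary word $W^m$, at most $(8F+12g)|W|$ outer sides are paired with outer sides. In particular, for $m>12g$ the word $W^m$ is not a product of $g$ commutators in $F_k$.
\end{lem}

\begin{proof}
An arc with two outer sides is shorter than $W$, since $W$ is not conjugate to $W^{-1}$ in $F_k$. Now use \eqref{eq:arcs}.
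\end{proof}

\section{Canonical Representatives over Random Groups}\label{sec:canonical}

A \emph{triangular system of size $n$} consists of $n$ equations $xyz=1$, where $x,y,z$ are variables, generators, or their inverses. Every finite system becomes triangular after adding variables. A \emph{representation} of a solution in $\Gamma$ assigns to each variable a word that represents its value. The generators are always represented by themselves.

\begin{thm}\label{thm:canonical}
Fix $n$, and let $\Gamma$ satisfy the conclusions of Theorem~\ref{thm:hyp}, with $\ell$ large. For every solution in $\Gamma$ of a triangular system of size $n$, there are a representation and a set $S\subset R$ with $|S|\leq\ell^{48}$, so that the representing words solve the system in $F_k/\langle\langle S\rangle\rangle$.
\end{thm}

The cylinders and slices in the proof are those of Rips and Sela \cite{RS}. Their construction loses a factor exponential in the hyperbolicity constant. To avoid this loss, we combine Mineyev's flow \cite{Mi} with the averaging over nested sets used for boundary amenability \cite{Ka}, and then apply the recompression of Je\.z \cite{J,DJP}.

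\begin{proof}
Put $\delta=\ell^4$ and $\rho=\delta^3$, and denote Gromov products by $(x|y)_z$. Thinness means that the points at a distance $t\leq(x|y)_z$ from $z$, on geodesics $[z,x]$ and $[z,y]$, are at most $\delta$ apart. Let $V$ be the size of a ball of radius $100\delta$, so that $\ln V=O(\delta)$. The solution gives $n$ triangles in the Cayley graph. We shall replace their sides by paths, in a way that commutes with translation and with reversal.

\emph{Step 1: directions.} Given $z,x\in\Gamma$, we define a random point $\xi(z,x)$. Start at $u=x$. As long as $d(z,u)\geq2\rho$, let $i$ satisfy $(i+1)\rho\leq d(z,u)<(i+2)\rho$. Let $A_t(u)$ be the set of vertices at distance $i\rho$ from $z$ that lie on geodesics from $z$ to the ball $B(u,t)$. Choose an integer $t\in[0,\rho/2]$ uniformly, and replace $u$ by a uniform element of $A_t(u)$. The last point of this Markov chain is $\xi(z,x)$.

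By thinness and induction, each point of the chain is within $\delta$ of the point of $[z,x]$ at the same distance from $z$. Similarly, $1\leq|A_t(u)|\leq V$ for $t\leq\rho$.

Suppose that $u,u'$ are at the same distance from $z$, and $d(u,u')\leq3\delta$. For $t\geq3\delta$, both $A_t(u)$ and $A_t(u')$ lie between $A_{t-3\delta}(u)$ and $A_{t+3\delta}(u)$. The total variation distance between their uniform measures is therefore at most
\[
\ln|A_{t+3\delta}(u)|-\ln|A_{t-3\delta}(u)|.
\]
The sum over $t$ telescopes, so the steps from $u$ and from $u'$ differ in total variation by $O(\delta\ln V/\rho)\leq\frac12$. The chains from two points $x,x'$ are within $3\delta$ of each other on every sphere of radius $i\rho\leq(x|x')_z-\rho$. Coupling them step by step, we get
\begin{equation}\label{eq:tv}
d_{TV}\left(\xi(z,x),\xi(z,x')\right)\leq2^{\,3-(x|x')_z/\rho}.
\end{equation}

\emph{Step 2: cylinders.} Let $\psi_{xy}(z)$ be the expectation of $(\xi(z,x)|\xi(z,y))_z$, with the two points independent. It is symmetric in $x,y$, and
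\[
\min\{(x|y)_z,\rho\}-3\delta\leq\psi_{xy}(z)\leq(x|y)_z+2\delta.
\]
For $\theta\in[2\delta,3\delta]$, put $C_{xy}=\{z:\psi_{xy}(z)\leq\theta\}$. This set contains the vertices of any geodesic $[x,y]$, and lies in its $7\delta$-neighbourhood.

Consider a corner $x$ of one of our triangles $x,y,y'$. If $d(x,z)=(y|y')_x-j$, then $(y|y')_z\geq j$. By \eqref{eq:tv}, $|\psi_{xy}(z)-\psi_{xy'}(z)|\leq16\rho\,2^{-j/\rho}$. For each $j$, at most $2V$ such points can belong to one of the two cylinders. For a uniform $\theta$, the probability that some point with $j\geq\rho^2$ belongs to exactly one of them is thus $O(V\rho^22^{-\rho})=o(1)$. We fix $\theta$ so that, at all the $3n$ corners, the two cylinders agree on the ball of radius $(y|y')_x-\rho^2$ around $x$.

\emph{Step 3: slices.} Write $h(z)=d(x,z)$. Points $w,z\in C_{xy}$ satisfy $|h(w)-h(z)|\geq d(w,z)-28\delta$. For $z\in C_{xy}$, put
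\[
\sigma(z)=\sum_{w\in C_{xy},\ d(w,z)>100\delta}\operatorname{sign}\left(h(z)-h(w)\right).
\]
Exchanging $x$ and $y$ changes the sign of $\sigma$. If $h(z')\geq h(z)+200\delta$, a comparison term by term gives $\sigma(z')>\sigma(z)$. If $d(z,z')\leq228\delta$, then $\sigma(z')-\sigma(z)$ depends only on the points of the cylinder within $400\delta$ of $z$. The level sets of $\sigma$ are called slices.

Since $\Gamma$ is torsion-free, it acts freely on its non-empty finite subsets. So we can choose a point in each such subset equivariantly. List the chosen points of the slices by increasing $\sigma$, omit $x$ and $y$ if they occur, and put $x$ first and $y$ last. (For $x=y$, take a single point.) We obtain a sequence of distinct points with steps of length $O(\delta)$. A later point $z'$ and an earlier point $z$ always satisfy
\begin{equation}\label{eq:mono}
h(z')>h(z)-200\delta.
\end{equation}
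By Step 2, at a corner $x$ the two sequences have a common initial segment, which contains all their points with $h\leq(y|y')_x-O(\rho^2)$.

\emph{Step 4: recompression.} The sequences may still contain exponentially many points near the centre of a triangle. Call $z^{-1}z'$ the \emph{letter} between consecutive points $z,z'$. A \emph{block} is a maximal run of equal letters. It is \emph{short} if its points form a set of diameter at most $\rho$, and \emph{long} otherwise. A \emph{junction} is a point between two different letters. We perform $\rho$ rounds of the following two operations, on all the sequences at once.
\begin{enumerate}
\item[(a)] Delete the interior points of every short block.
\item[(b)] Choose a random set $P$ that contains exactly one of $\gamma,\gamma^{-1}$ for each $\gamma\neq1$, by independent fair choices. Delete every point that lies between consecutive letters $\gamma,\gamma'$ of length at most $\rho$ with $\gamma\in P$ and $\gamma'^{-1}\in P$.
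\end{enumerate}
Both operations commute with translation and with reversal. Operation (b) never deletes two adjacent points, so all the letters have length at most $2\rho$. By \eqref{eq:mono}, the fate of a point in one round depends only on the points within distance $O(\rho)$ of it. Hence, after all the rounds, the common initial segments still reach $h=(y|y')_x-O(\rho^2)$. What remains of each side between its two common segments, its \emph{middle part}, lies in a window of values of $h$ that is fixed in advance and has length $O(\rho^2)$.

We count the junctions in this window. By \eqref{eq:mono}, only $O(\rho)$ long blocks meet it at any time. In one round, new junctions arise only next to the ends of long blocks. Consider a junction between two short blocks, and let $\gamma,\gamma'$ be the letters around it after (a). If $\gamma\neq\gamma'$, it is deleted in (b) with probability $\frac14$. Suppose that $\gamma=\gamma'$, and let $\eta$ be the following letter, if there is one. Since the points are distinct, $\eta\neq\gamma^{-1}$. With probability at least $\frac14$ we have $\gamma,\eta\in P$. Then neither neighbour of the point is deleted, and it is no longer a junction.

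Thus the expected number $J_i$ of junctions in the window after $i$ rounds satisfies
\[
J_{i+1}\leq\tfrac34J_i+O(\rho),\qquad J_0=O(\rho^2V).
\]
Hence $J_\rho=O(\rho)$. We fix an outcome in which all the middle parts together have $O(\rho)$ blocks. For a side that represents a generator, we count the whole side.

\emph{Step 5: filling.} Choose geodesic words $[\gamma]$ for the elements of $\Gamma$, with $[\gamma^{-1}]=[\gamma]^{-1}$. Represent each side by the product of the words of its letters. The word around a triangle is conjugate in $F_k$ to the product of its three middle parts. This is a product of $O(\rho)$ powers $[\gamma]^j$, where $j=O(\rho^2V)$ and $|\gamma^i|=O(\rho^2)$ for all $i\leq j$.

By repeated doubling, the relation $[\gamma]^j=[\gamma^j]$ follows from $O(\delta)$ relations $[\gamma^i][\gamma^{i'}]=[\gamma^{i+i'}]$, each of length $O(\rho^2)$. The remaining product of the words $[\gamma^j]$ is a relation of length $O(\rho^3)$. In the same way, we identify the word that represents a generator with that generator. By the isoperimetric inequality, all these relations follow from $O(\delta\rho^3)\leq\rho^4=\ell^{48}$ relators.
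\end{proof}

\section{Lifting Solutions to the Free Group}\label{sec:lifting}

\begin{thm}\label{thm:lift}
Assume that $\alpha\geq10^6$, and fix $n$. W.o.p., every solution in $\Gamma$ of a triangular system of size $n$ has a representation for which the $n$ equations bound van Kampen diagrams with at most $10^4n/\alpha$ cells in total. In particular, if $\alpha>10^4n$, the solution lifts to $F_k$.
\end{thm}

We fix a solution, and the set $S$ given by Theorem~\ref{thm:canonical}. Among all the representations, and all the van Kampen diagrams over $S$ for the $n$ equations, we choose those with the least total number $F$ of cells. We may take the representing words to be reduced. We mark the three corners of each diagram and the initial vertex of each cell, and define arcs as before. Only a corner can have degree one, so there are at most $4F+3n$ arcs. We order the relators that occur by non-increasing multiplicity.

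We define a graph $\mathcal G$. Its nodes are the sides of the cells and the letters of the representing words. Each edge of each diagram gives an edge of $\mathcal G$ that joins its two sides, where an outer side is identified with the corresponding letter of a representing word. A side of a cell has degree one in $\mathcal G$. The nodes of a connected subgraph all carry the same generator, up to inversion. From now on, a \emph{side} means a side of a cell.

The following exchange is in the spirit of the reductions of decorated diagrams in \cite{KS1,M1}.

\begin{lem}\label{lem:exchange}
Let $Y$ be a connected set of nodes that contains no letter representing a constant of the system. Let $p$ be a position. The number of sides in $Y$ at the position $p$ is at most the number of the other sides in $Y$, plus the number of edges that leave $Y$.
\end{lem}

\begin{proof}
We may assume that some side in $Y$ is at $p$. Write the relator of $p$ as $v\,c\,v'$, where $c$ is the letter at $p$, and put $c'=v^{-1}v'^{-1}$. Call a node of $Y$ \emph{switched} if it is a letter of a representing word, or a side at $p$. At every switched node, replace $c^{\pm1}$ by $c'^{\pm1}$. This gives another representation of the same solution.

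An edge with two switched ends becomes a path labelled $c'$. An edge with exactly one switched end is opened into one new cell, with sides $c$ and $c'$. A cell with a switched side now has the freely trivial label $v\,c'\,v'$, and is no longer needed. By the minimality of $F$, there are at least as many edges with one switched end as there are switched sides. Each of these edges leaves $Y$, or ends at an unswitched side of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $\mathcal G_t$ be the subgraph of $\mathcal G$ that keeps all the nodes, but only those edges whose arc continues for at least $t$ more edges in both directions. If two sides are joined in $\mathcal G_t$, the intervals of radius $t$ around their positions carry equal or mutually inverse words. Moreover, sliding the joining path along the arcs shows that the corresponding sides at distance $j\leq t$ from them are joined in $\mathcal G_{t-j}$.

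Put $\kappa=\lceil404\log\ell\rceil$. For a side $s$, let $\mu_t(s)$ be the earliest position of a side in its component of $\mathcal G_t$. We divide the $F\ell$ sides into three kinds:
\begin{enumerate}
\item $s$ is \emph{first} if $\mu_\kappa(s)$ is its own position;
\item $s$ is \emph{stable} if it is not first and $\mu_{3\kappa}(s)=\mu_\kappa(s)$;
\item $s$ is \emph{unstable} otherwise.
\end{enumerate}
Denote their numbers by $f_0$, $T$ and $U$.

Let $Y$ be a component of $\mathcal G_{3\kappa}$ that contains a first side, at a position $p$. Then all the sides of $Y$ at $p$ are first, and all its other sides are stable. The letters that represent constants are isolated in $\mathcal G_{3\kappa}$, so Lemma~\ref{lem:exchange} applies. At most $6\kappa$ edges of each arc are missing from $\mathcal G_{3\kappa}$, and each of them leaves at most two components. Summing over $Y$ gives $f_0\leq T+12\kappa(4F+3n)$. Since $f_0+T+U=F\ell$,
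\begin{equation}\label{eq:first}
f_0+\tfrac12U\leq\tfrac12F\ell+6\kappa(4F+3n).
\end{equation}

We now cover the sides that are not first by few phrases. Consider two stable sides $s,s'$ of one cell, with $s'$ lying $j\leq2\kappa$ places to the right of $s$. Put $p=\mu_\kappa(s)$ and $p'=\mu_\kappa(s')$. Let $\epsilon,\epsilon'\in\{\pm1\}$ record whether the words around $p,p'$ are equal or inverse to those around $s,s'$. Sliding the paths of $\mathcal G_{3\kappa}$ gives
\[
p'\leq p+\epsilon j,\qquad p\leq p'-\epsilon'j.
\]
In particular, $p$ and $p'$ lie in the same relator. If $\epsilon\neq\epsilon'$, then $\epsilon=1$ and $|p-p'|\leq j$. The intervals $[p,p+j]$ and $[p',p'+j]$ would then overlap and carry mutually inverse words, which is impossible. Hence $\epsilon=\epsilon'$ and $p'=p+\epsilon j$. That is, the two sides copy from the same source with the same alignment.

In each cell, group the stable sides into maximal chains with gaps at most $2\kappa$. We have shown that the interval spanned by a chain, extended by $\kappa$ at both ends, is a single phrase. We choose all these phrases. The $2\kappa$ sides that follow the last side of a chain are joined in $\mathcal G_\kappa$ to earlier positions, and are not stable. So they are unstable, and there are at most $U/(2\kappa)$ chains.

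Among the unstable sides that are still uncovered, take in each cell a maximal set with mutual distances larger than $\kappa$. The intervals of radius $\kappa$ around these sides are phrases, and we choose them too. Their right halves are disjoint and contain no stable side. Let $f_1$ be the number of first sides that are now covered. The total number of phrases satisfies
\[
z\leq\frac U{2\kappa}+\frac{U+f_1}\kappa,
\]
and exactly $f_0-f_1$ sides are uncovered. Since $101\log\ell\leq\kappa/4$, Lemma~\ref{lem:copy} with $A=48$ gives
\[
F\left(\tfrac\ell2+(\alpha-2)\log\ell\right)\leq f_0-f_1+\tfrac38U+\tfrac14f_1\leq f_0+\tfrac12U.
\]
By \eqref{eq:first} and $\kappa\leq405\log\ell$, we get $(\alpha-2)F\leq2430(4F+3n)$. As $\alpha\geq10^6$, this implies $F\leq10^4n/\alpha$.
\end{proof}

\section{Products of Commutators over Random Groups}\label{sec:commutators}

Let $K_g(x)$ be the existential formula which states that $x$ is a product of $g$ commutators. For a non-trivial cyclically reduced word $u$, let $\Omega_g(u)$ be the set of words $r\in B_\ell$ for which $u$ is the boundary word of a diagram of genus at most $g$ with a single cell, labelled $r^{\pm1}$. If $R$ meets $\Omega_g(u)$, then $K_g(u)$ is true over $\Gamma$. Let $\nu(u)$ be the number of distinct cyclic shifts of $u$.

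\begin{lem}\label{lem:count}
Fix $g\geq1$. Let $u$ be cyclically reduced, with $1\leq|u|\leq\log^2\ell$ and $|u|\equiv\ell\pmod2$. Then
\[
|\Omega_g(u)|\geq c\,\nu(u)\,\ell^{6g-1}q^{(\ell-|u|)/2}.
\]
If $u$ is a positive word, then also $|\Omega_g(u)|\leq C\,|u|\,\ell^{6g-1}q^{(\ell-|u|)/2}$.
\end{lem}

\begin{proof}
For the upper bound, suppress all the vertices of degree two. We get one of boundedly many embedded graphs with two faces and at most $6g$ edges. Since $u$ is positive, no edge has two outer sides. Let $h\geq1$ edges lie on the outer polygon, and let the other $e\geq1$ edges be called inner. The lengths of the inner edges add up to $(\ell-|u|)/2$. There are at most $|u|^{h-1}\ell^{e-1}$ choices of lengths, $|u|\ell$ choices of initial vertices, and $Cq^{(\ell-|u|)/2}$ labellings. Finally, $|u|^h\ell^e\leq|u|\ell^{6g-1}$.

For the lower bound, take a trivalent graph with one face on the surface of genus $g$. Attach to the middle of an edge a new edge that ends in a small loop. The loop bounds the outer polygon, and there are $6g-1$ inner edges. Give them lengths at least $\ell/(20g)$ that add up to $(\ell-|u|)/2$, in at least $c\ell^{6g-2}$ ways. Write a cyclic shift of $u$ on the loop. Label the inner edges by reduced words so that the three letters leaving each vertex are distinct, in at least $cq^{(\ell-|u|)/2}$ ways. Choose the initial vertex of the cell in $\ell$ ways. The cell reads a word $r\in\Omega_g(u)$.

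Each inner edge gives a maximal pair of mutually inverse subwords of the cyclic word $r$. Any other maximal pair of length at least $\ell/(20g)$ imposes $c\ell$ independent conditions on the letters of the inner edges. So such a pair exists for at most a fraction $C\ell^3q^{-c\ell}$ of our choices. For the remaining choices, $r$ determines the inner edges, and hence determines all the data up to boundedly many possibilities.
\end{proof}

\begin{lem}\label{lem:all}
Fix $G$, and assume that $\alpha\leq6G-2$. W.o.p., $K_G(u)$ is true over $\Gamma$ for every word $u$ with $|u|\leq\log\ell$ and $|u|\equiv\ell\pmod2$.
\end{lem}

\begin{proof}
We may assume that $u$ is non-trivial and cyclically reduced. There are $O(\ell)$ such words. For each of them $N|\Omega_G(u)|/|B_\ell|\geq c\sqrt\ell$, so $R$ misses $\Omega_G(u)$ with probability at most $e^{-c\sqrt\ell}$.
\end{proof}

When $g$ is only just large enough, the diagrams with one cell tell the whole story.

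\begin{thm}\label{thm:onecell}
Assume that $\alpha$ is bounded, $\alpha\geq10^6$, and $6g<\alpha+8$. W.o.p., the following holds for every word $u=a^ib^j$ with $i,j\geq1$ and $j$ odd. If $K_g(u)$ is true over $\Gamma$, then $|u|\leq156g\log\ell$, and $R$ meets $\Omega_g(u)$.
\end{thm}

\begin{proof}
Take a reduced diagram of genus at most $g$ with boundary word $u$. It has $F\geq1$ cells. By Lemma~\ref{lem:surface}, $|u|\leq156g\log\ell$ and $F\leq13$. By \eqref{eq:arcs}, the number of arcs is $E\leq\alpha+60$. We must show that $F=1$.

Let $s$ be the number of distinct relators in the diagram. Call two of their positions \emph{partners} if they are paired somewhere in it. Let $x$ be the number of positions that have two different partners. The diagram without the letters of its relators can be chosen in at most $C\ell^E$ ways, and it determines $u$.

Consider the classes of positions generated by partnership. A class that faces the outer polygon has its letter determined. Every other class has at least two positions. A class with $d\geq3$ positions satisfies $1\leq d/2-d/6$. So at most $s\ell/2-x/6$ letters are free. By \eqref{eq:prob}, the probability of such a diagram is at most $C\ell^{\alpha+60-s\alpha}q^{-x/6}$. Hence, w.o.p., every such diagram has $s=1$ and $x<\log^2\ell$.

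Let $r$ be the only relator. In the abelianization of $F_k$, the word $u$ is a multiple of $r$ by an integer of the same parity as $F$. Since $j$ is odd, so is $F$. Assume that $F\geq3$.

As in Lemma~\ref{lem:surface}, each arc gives a phrase in one cell, and at most $F\ell/2$ sides are uncovered. By averaging, some cell has $z$ phrases and $f$ uncovered positions with
\begin{equation}\label{eq:cell}
f+2z\log\ell\leq\tfrac\ell2+\tfrac23E\log\ell.
\end{equation}
The phrases of this cell that have a source are of total length at least $\ell/2-O(\log\ell)$. Consider them and their sources as intervals in $r$. A position that lies in two of these intervals has two different partners. So fewer than $\log^2\ell$ positions do, and the intervals cover all but $O(\log^2\ell)$ positions of $r$.

Call an interval long if its length exceeds $\log^2\ell$. The long intervals follow one another along $r$, with gaps and overlaps of length $O(\log^2\ell)$. Given their lengths, they can therefore be located in $(\log\ell)^{O(1)}$ ways. A long phrase and its source have the same length, for which there are at most $\ell$ choices. Any other phrase can be specified in $O(\ell^2\log^2\ell)$ ways. Hence there are at most $\ell^{2z+1}$ possible systems of $z$ phrases.

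By \eqref{eq:cell}, the number of possible words $r$ is at most $Cq^{\ell/2}\ell^{\frac23(\alpha+60)+1}$. By \eqref{eq:prob}, w.o.p.\ none of them belongs to $R$.
\end{proof}

\section{Definable Finite Sets}\label{sec:definable}

Along this section, $\alpha$ is bounded and $\alpha\geq10^6$. We fix an integer $G$ with $6G\geq\sup\alpha+8$, and we put $n=\lfloor(\log\log\ell)^{1/3}\rfloor$. We call an element $x$ \emph{short} if it satisfies the formula
\[
Sh(x):\qquad K_{2G}\left(x^{200G}\right).
\]

\begin{lem}\label{lem:short}
W.o.p., the elements $1,a,\dots,a^n$ are short, and every short element of $\Gamma$ is conjugate to a word of length at most $2G\log\ell$.
\end{lem}

\begin{proof}
For $1\leq i\leq n$, the word $a^{200Gi}$ has even length at most $\log\ell$, and it is a product of two shorter words of odd length. So Lemma~\ref{lem:all} gives the first claim for both parities of $\ell$.

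Put $g=2G$ and $m=100g$. Triangulating the polygon of the equation $x^m=\prod_{i\leq g}[y_i,z_i]$ gives a system of size at most $104g$. By Theorem~\ref{thm:lift}, a short element is conjugate to a cyclically reduced word $W$ for which $W^m$ is a product in $F_k$ of $g$ commutators and at most $2g$ conjugates of elements of $R^{\pm1}$. Assume that $W\neq1$, and take a reduced diagram for $W^m$ of genus at most $g$, with at most $2g$ cells. It has at most $14g$ arcs.

By Lemma~\ref{lem:power}, at least $72g|W|$ outer sides face cells. So $|W|\leq\ell$, and at least $36|W|$ distinct positions of relators face the outer polygon. Their letters are determined by $W$, and every other position has a partner. If the diagram contains $s$ distinct relators, then $W$ and these relators together have at most $|W|+(s\ell-36|W|)/2$ free letters. The diagram without its letters can be chosen in at most $C\ell^{14g+2}$ ways. By \eqref{eq:prob}, the probability that this occurs with $|W|>g\log\ell$ is at most $C\ell^{14g+2-17g}=o(1)$.
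\end{proof}

\begin{lem}\label{lem:subsets}
Let $g=g(\ell)\leq G$ satisfy $\alpha+2\leq6g<\alpha+8$. W.o.p., for every $X\subset\{0,\dots,n\}$ there is $w_X\in\Gamma$ with
\[
\{i\geq0:\ \Gamma\models K_g(a^{2i}w_X)\}=X.
\]
\end{lem}

\begin{proof}
Let $L$ be the least integer with $L\geq\log\ell$, $L\equiv\ell\pmod2$, and $L\,\ell^{6g-1-\alpha}q^{-L/2}\leq1$. Then $2\log\ell\leq L\leq15\log\ell$, and $L\,\ell^{6g-1-\alpha}q^{-L/2}\geq1/q$. For odd $j$ with $1\leq j<L$, put $w_j=a^{L-j}b^j$.

By Theorem~\ref{thm:onecell}, w.o.p.\ $K_g(a^{2i}w_j)$ fails for all $i>78g\log\ell$. For $0\leq i\leq78g\log\ell$, it holds exactly when $R$ meets $\Omega_{ij}=\Omega_g(a^{2i}w_j)$. By Lemma~\ref{lem:count}, the expected number $m_{ij}$ of draws that fall in $\Omega_{ij}$ satisfies
\[
c\,q^{-i}\leq m_{ij}\leq C(1+i)\,q^{-i}.
\]

A word in $\Omega_{ij}$ has the same image in the abelianization as $(a^{2i}w_j)^{\pm1}$. Hence the sets $\Omega_{ij}$ are pairwise disjoint. Since $\sum m_{ij}=O(L)$ and $N$ is exponentially large, the numbers of draws in these sets are, up to $o(1)$ in total variation, independent Poisson variables with means $m_{ij}$.

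For such variables, and for given $X$ and $j$, the probability that the non-zero ones are exactly those with $i\in X$ is at least
\[
e^{-\sum_im_{ij}}\prod_{i\in X}\left(1-e^{-m_{ij}}\right)\geq q^{-2n^2}\geq(\log\ell)^{-1/2}.
\]
There are at least $\log\ell-1$ values of $j$. So the probability that some $X$ is never obtained is at most $2^{n+1}e^{-c\sqrt{\log\ell}}+o(1)=o(1)$.
\end{proof}

\begin{thm}\label{thm:formula}
There is a formula $\varphi(x,p)$ without constants so that w.o.p.\ all the sets $\varphi(\Gamma,p_0)$ are finite, and every subset of $\{1,a,\dots,a^n\}$ is one of them.
\end{thm}

\begin{proof}
For $g\leq G$, consider the formula
\[
\varphi_g(x;y,w,w'):\qquad y\neq1\ \wedge\ [x,y]=1\ \wedge\ Sh(x)\ \wedge\ K_g(x^2w)\ \wedge\ K_g(x^{-2}w').
\]
Let $\varphi$ be $\bigvee_{g\leq G}(t_g=1\wedge\varphi_g)$, where $t_1,\dots,t_G$ are additional parameters.

In a torsion-free hyperbolic group, the centralizer of $y\neq1$ is cyclic and malnormal, so its elements are pairwise non-conjugate. By Lemma~\ref{lem:short}, only finitely many of them are short. This proves finiteness.

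The equation $[x,a]=1$ is equivalent to a triangular system of size $2$. By Theorem~\ref{thm:lift} its solutions lift to $F_k$, so the centralizer of $a$ in $\Gamma$ is $\langle a\rangle$. Given $X\subset\{0,\dots,n\}$, take $g=g(\ell)$, $y=a$, $w=w_X$ and $w'=a^{2n}w_{\{0,\dots,n\}}$. The last conjunct of $\varphi_g$ fails at $a^i$ for $i<0$, and holds for $0\leq i\leq n$. For $i\geq0$, the previous conjunct holds exactly when $i\in X$. So $\varphi_g$ defines $\{a^i:i\in X\}$.
\end{proof}

\section{Truth of Sentences at Density One Half}\label{sec:truth}

\begin{proof}[Proof of the Main Theorem]
Condition 1 implies condition 2 by Theorem~\ref{thm:lift}. It also implies condition 3. Indeed, a witness in $\Gamma$ for a conjunction of equations and inequations lifts to a solution of the equations in $F_k$, and this lift satisfies the inequations. Conversely, by Theorem~\ref{thm:hyp}, a fixed witness in $F_k$ projects w.o.p.\ to a witness in $\Gamma$.

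Assume that condition 1 fails. Then there is $G$ so that $\alpha\leq6G-2$ on an infinite set of values of $\ell$, all of the same parity. Let $m\in\{20G,20G+1\}$ have that parity. Along this set, Lemma~\ref{lem:all} shows that w.o.p.\ the $m$-th power of every generator is a product of $G$ commutators in $\Gamma$. By Lemma~\ref{lem:power}, the equation $a^m=\prod_{i\leq G}[y_i,z_i]$ has no solution in $F_k$, so condition 2 fails. The sentence
\[
\tau:\qquad\exists x\ (x\neq1)\ \wedge\ \forall x\ \left(K_G(x^m)\rightarrow x=1\right)
\]
is a Boolean combination of universal sentences. It is true over $F_k$, and w.o.p.\ false over $\Gamma$ along our set. So condition 3 fails too.

Now assume that $\alpha\geq10^6$. Hyperbolicity is Theorem~\ref{thm:hyp}. Suppose that condition 1 fails. If $\alpha$ is unbounded, it tends to infinity along some other set of values of $\ell$. There $\tau$ is w.o.p.\ true, so $\tau$ is the required sentence.

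If $\alpha$ is bounded, take $G$ as in Section~\ref{sec:definable}, and consider the sentence
\[
\forall x\ \left(Sh(x)\rightarrow K_{G(4G+2)}(x)\right).
\]
For even $\ell$ it is w.o.p.\ false, since $a$ is short and survives in the quotient $\Gamma\to\mathbb Z/2\mathbb Z$. For odd $\ell$ it is w.o.p.\ true. Indeed, by Lemma~\ref{lem:short}, a short element is conjugate to a product of at most $4G+2$ words of odd length at most $\log\ell$, and Lemma~\ref{lem:all} applies to each of them.
\end{proof}

\begin{proof}[Proof of the Arithmetic Theorem]
Part 1 is Theorem~\ref{thm:formula}.

For part 2, associate a graph with two tuples of parameters $p,p'$. Its vertices are the elements of $\varphi(\Gamma,p)$, and two distinct vertices $x,y$ are adjacent if $\varphi(xy,p')\wedge\varphi(yx,p')$. W.o.p.\ all these graphs are finite. Any given graph on $\{1,\dots,h\}$ occurs among them w.o.p.: take the vertices $a^{2^i}$, and let $p'$ define the set of the elements $a^{2^i+2^j}$ for the edges $\{i,j\}$.

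Given a sentence $\theta$ about graphs, let $\theta^*$ state that some parameters give a non-empty graph that satisfies $\theta$. Then $\theta^*$ is w.o.p.\ true if $\theta$ has a finite model, and w.o.p.\ false otherwise. By Trakhtenbrot's theorem \cite{EF}, it is undecidable whether a sentence holds in some finite graph. This proves part 2.

For part 3, we follow the method of \cite{SS}, and identify $a^i$ with $i$. A set defined by $\varphi$ is finite. So it is an interval $[0,m]$ if and only if it contains the identity, and contains $xa^{-1}$ for each of its other elements $x$. On such an interval, addition and order are definable. The set of the squares in it is characterized by a first order condition: it begins with $0,1$, its successive gaps increase by $2$, and its next term would leave the interval.

Let $M$ be the largest $m$ for which both $[0,m]$ and its set of squares are defined by $\varphi$. The element $a^M$ is definable from $a$. W.o.p., $M\geq n$ by part 1, and $M=O(\log\ell)$ by Lemma~\ref{lem:surface}, since $a^M$ is short.

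The number $i^2$ is the square that is followed by the gap $2i+1$, and $2ij=(i+j)^2-i^2-j^2$. So multiplication is definable on $[0,M']$, for a definable $M'$ of order $\sqrt M$. The graph of the iterated logarithm $\log^*$ is definable in arithmetic with bounded quantifiers \cite{HP}. Hence there is a sentence with the constant $a$ which states that the residue of $\log^*M'$ modulo $100$ is smaller than $50$.

W.o.p.\ $|\log^*M'-\log^*\ell|\leq10$. So this sentence is w.o.p.\ true along the values of $\ell$ with $\log^*\ell\equiv25\pmod{100}$, and w.o.p.\ false along those with $\log^*\ell\equiv75\pmod{100}$. Both sets contain infinitely many values of each parity.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CFH} R. Coulon, F. Fournier-Facio, M.-C. Ho, \emph{First-order theory of torsion-free Tarski monsters}, arXiv:2508.21244.
\bibitem{Cu} M. Culler, \emph{Using surfaces to solve equations in free groups}, Topology 20 (1981).
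\bibitem{DJP} V. Diekert, A. Je\.z, W. Plandowski, \emph{Finding all solutions of equations in free groups and monoids with involution}, Inform. and Comput. 251 (2016).
\bibitem{DJ} M. Duchin, K. Jankiewicz, S. C. Kilmer, S. Leli\`evre, J. M. Mackay, A. P. S\'anchez, \emph{A sharper threshold for random groups at density one-half}, Groups Geom. Dyn. 10 (2016).
\bibitem{EF} H.-D. Ebbinghaus, J. Flum, \emph{Finite Model Theory}, Springer, 1995.
\bibitem{Ge} S. M. Gersten, \emph{Reducible diagrams and equations over groups}, in Essays in Group Theory, Springer, 1987.
\bibitem{GHT} J. R. Gilbert, J. P. Hutchinson, R. E. Tarjan, \emph{A separator theorem for graphs of bounded genus}, J. Algorithms 5 (1984).
\bibitem{Gr} M. Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, 1993.
\bibitem{HP} P. H\'ajek, P. Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.
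\bibitem{J} A. Je\.z, \emph{Recompression: a simple and powerful technique for word equations}, J. ACM 63 (2016).
\bibitem{Ka} V. A. Kaimanovich, \emph{Boundary amenability of hyperbolic spaces}, Contemp. Math. 347 (2004).
\bibitem{KM} O. Kharlampovich, A. Myasnikov, \emph{Elementary theory of free non-abelian groups}, J. Algebra 302 (2006).
\bibitem{KMS} O. Kharlampovich, A. Miasnikov, R. Sklinos, \emph{First-order sentences in random groups III}, arXiv:2507.19740.
\bibitem{KS1} O. Kharlampovich, R. Sklinos, \emph{First-order sentences in random groups I: universal sentences}, arXiv:2106.05461.
\bibitem{KS2} O. Kharlampovich, R. Sklinos, \emph{First-order sentences in random groups II: $\forall\exists$-sentences}, arXiv:2212.11780.
\bibitem{M1} S. Massalha, \emph{Sentences over random groups I: existential sentences}, arXiv:2406.15080.
\bibitem{M2} S. Massalha, \emph{Sentences over random groups II: sentences of minimal rank}, arXiv preprint, June 2024.
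\bibitem{Mi} I. Mineyev, \emph{Straightening and bounded cohomology of hyperbolic groups}, Geom. Funct. Anal. 11 (2001).
\bibitem{O1} Y. Ollivier, \emph{Sharp phase transition theorems for hyperbolicity of random groups}, Geom. Funct. Anal. 14 (2004).
\bibitem{O2} Y. Ollivier, \emph{Some small cancellation properties of random groups}, Internat. J. Algebra Comput. 17 (2007).
\bibitem{Ols} A. Yu. Ol'shanskii, \emph{Geometry of Defining Relations in Groups}, Kluwer, 1991.
\bibitem{RS} E. Rips, Z. Sela, \emph{Canonical representatives and equations in hyperbolic groups}, Invent. Math. 120 (1995).
\bibitem{S6} Z. Sela, \emph{Diophantine geometry over groups VI: the elementary theory of a free group}, Geom. Funct. Anal. 16 (2006).
\bibitem{S8} Z. Sela, \emph{Diophantine geometry over groups VIII: stability}, Ann. of Math. 177 (2013).
\bibitem{SS} S. Shelah, J. Spencer, \emph{Zero-one laws for sparse random graphs}, J. Amer. Math. Soc. 1 (1988).
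\end{thebibliography}

\end{document}
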